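\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\renewcommand{\qedsymbol}{$\lozenge$}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}

\title[Undecidability of isomorphism for substitutive subshifts]{Undecidability of the isomorphism problem between minimal multidimensional substitutive subshifts}
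\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isomorphism is decidable for minimal substitutive subshifts in dimension one. It is also decidable in every dimension for aperiodic primitive constant-shape substitutions with a common expansion matrix. We prove that it becomes undecidable in dimension two when the shape of an image may depend on the letter. We work with aperiodic primitive substitutions that send letters to rectangles of a common height. For these, the isomorphism and factorization problems are $\Sigma^0_2$-complete, even when one subshift is fixed, and every $\Sigma^0_2$ preorder is realized by the factor relation. We also obtain a minimal substitutive subshift that has an undecidable language and is not sofic, and one that has infinitely many aperiodic symbolic factors.
\end{abstract}

\maketitle

\section{Introduction}

Two subshifts over $\Z^d$ have the same dynamics when they are \emph{isomorphic}, that is, when some homeomorphism between them commutes with the shifts. A continuous surjection commuting with the shifts is a \emph{factor map}. For a family of subshifts given by finite data, classification has a precise algorithmic meaning. The \emph{isomorphism problem} asks whether two given members of the family are isomorphic, and the \emph{factorization problem} asks whether one is a factor of the other.

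For one-dimensional substitutions, the answers are positive. B.~Host and F.~Parreau \cite{HP} discovered the rigidity of factor maps between constant-length substitutive subshifts, and V.~Salo and I.~T\"orm\"a \cite{ST} extended it by a renormalization argument. I.~Fagnot \cite{Fag} obtained decidability results in the constant-length case by logical methods. F.~Durand and J.~Leroy \cite{DL} then proved that both problems are decidable for all minimal substitutive subshifts, with no restriction on the lengths of the images.

In higher dimensions, C.~Cabezas and J.~Leroy \cite{CL}, building on \cite{Cab}, decided both problems for aperiodic primitive \emph{constant-shape} substitutions with the same expansion matrix. Their theorem is the multidimensional counterpart of the constant-length case. It leaves open whether the full theorem of \cite{DL}, in which the size of an image depends on the letter, has a counterpart too. We show that it does not.

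We consider a simple way of letting the shape vary. A \emph{row substitution} is a list of word morphisms $\sigma_0,\dots,\sigma_{h-1}$. It replaces each row $v$ of a pattern by the rows $\sigma_0(v),\dots,\sigma_{h-1}(v)$, and the iterated images of every letter are required to be rectangles (Definition~\ref{def:row}). Such rules are a form of the \emph{direct product variations} of N.~P.~Frank \cite{Fra}, and they are fusion rules in the sense of N.~P.~Frank and L.~Sadun \cite{FS2}. Tilings in which different morphisms act on different rows were studied in \cite{FS1}, and a $\Z^2$-subshift given by a direct product variation was studied in \cite{CS}. A primitive row substitution generates a minimal subshift.

\begin{maintheorem}\label{thm:A}
The isomorphism problem and the factorization problem are undecidable for the $\Z^2$-subshifts generated by aperiodic primitive row substitutions. Both problems are $\Sigma^0_2$-complete, and they remain so when one of the two substitutions is a suitable fixed one.
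\end{maintheorem}

Thus neither the positive nor the negative instances can be enumerated. For comparison, isomorphism of two-dimensional subshifts of finite type is only $\Sigma^0_1$-complete, by a theorem of E.~Jeandel and P.~Vanier \cite{JV}. Theorem~\ref{thm:A} comes from a more precise statement, which says that the two relations are as complicated as their logical form allows.

\begin{maintheorem}\label{thm:B}
Let $\preceq$ be a $\Sigma^0_2$ preorder on $\N$. There is a computable sequence $(\zeta_i)_{i\in\N}$ of aperiodic primitive row substitutions such that, for all $i,j\in\N$,
\begin{enumerate}
\item $X_{\zeta_i}$ is a factor of $X_{\zeta_j}$ if and only if $i\preceq j$;
\item $X_{\zeta_i}$ and $X_{\zeta_j}$ are isomorphic if and only if $i\preceq j$ and $j\preceq i$.
\end{enumerate}
All the $X_{\zeta_i}$ are factors of a single subshift generated by an aperiodic primitive row substitution.
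\end{maintheorem}

In the terminology of \cite{IMNN}, isomorphism is a complete $\Sigma^0_2$ equivalence relation and factorization is a complete $\Sigma^0_2$ preorder. Two structural results also fail as a consequence. The radius of a factor map has no computable bound, in contrast with \cite{DL,CL}. A minimal substitutive subshift can have infinitely many aperiodic symbolic factors, in contrast with \cite{Dur,CL}.

Our last result concerns a single subshift. Since the work of S.~Mozes \cite{Moz} and C.~Goodman-Strauss \cite{GS}, many classes of multidimensional substitutive systems have been shown to be sofic; see also \cite{FO,CGPV}. This is false for row substitutions.

\begin{maintheorem}\label{thm:C}
There is an aperiodic primitive row substitution whose subshift has an undecidable language. This subshift is not sofic, and its repetitivity function is not bounded by any computable function.
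\end{maintheorem}

The proofs take place along \emph{fault lines}, where two large supertiles meet and their subdivisions slide past each other. These were studied in \cite{FR,FS1}. We use supertiles whose widths are linear combinations of $\mu^{2n}$, $\mu^n$ and $1$. Below a fault line, the substitution acts as a finite automaton reading positions in base $\mu^2$. Above it, some cells sit at positions that involve a sum $\sum_j u_j\mu^j$. The $j$-th digit of such a position reveals $u_j$, $u_{2j}$ and $u_{2j+1}$ at once, and this lets the automaton check an arbitrary computation. We then put a label on some of these cells. The label can be recovered from a bounded neighborhood exactly when only finitely many of the relevant computations succeed.

The fact that the map $j\mapsto 2j$ destroys the decidability of automata goes back to R.~M.~Robinson \cite{Rob}; see also \cite{ER}. The closest undecidability results that we know for substitutions are those of T.~Jolivet and J.~Kari, on the consistency of combinatorial substitutions \cite{JK1} and on self-affine sets \cite{JK2}. They do not concern isomorphism. The substitutions used here are consistent by construction.

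Section~\ref{sec:def} contains the definitions and the $\Sigma^0_2$ upper bound. In Section~\ref{sec:queue} we encode computations with the doubling map. The substitutions are built in Section~\ref{sec:construction}. In Section~\ref{sec:rigid} we prove that there is at most one factor map between two of their subshifts, up to a shift (Theorem~\ref{thm:rigid}). In Section~\ref{sec:main} we determine when this map exists (Theorem~\ref{thm:master}) and deduce the three theorems, which also hold in every dimension $d\geq 3$ (Remark~\ref{rem:dim}). Section~\ref{sec:future} lists some questions.

\section{Definitions and basic properties}\label{sec:def}

\subsection{Notation}
All intervals are intervals of integers, and $B_\rho=[-\rho,\rho]^2$. Elements of $\Z^2$ are called \emph{cells}. Positions in a word are numbered from $0$, and so are the rows of a rectangle, starting at the bottom.

A set is $\Sigma^0_1$ if it is computably enumerable (c.e.), $\Pi^0_1$ if its complement is c.e., and $\Sigma^0_2$ if it is the projection of a $\Pi^0_1$ set. A set $F$ is $\Sigma^0_2$ if and only if there is a uniformly c.e.\ family $(V_i)$ such that $F=\{i: V_i\text{ is finite}\}$; see \cite{Soa}.

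\subsection{Symbolic dynamics}
Let $\A$ be a finite alphabet. The group $\Z^2$ acts on $\A^{\Z^2}$ by the shifts $(S^{\bm t}x)_{\bm v}=x_{\bm v+\bm t}$. A \emph{subshift} is a nonempty closed invariant set $X$. Its \emph{language} $\LL(X)$ is the set of finite patterns occurring in its points. It is \emph{minimal} if it contains no other subshift, and \emph{aperiodic} if no point has a nonzero period.

A \emph{block map} is a continuous map between subshifts that commutes with the shifts. By the Curtis--Hedlund--Lyndon theorem, a block map $\phi$ has a \emph{radius} $\rho$: a local rule computes $\phi(x)_{\bm v}$ from the pattern of $x$ on $\bm v+B_\rho$. A block map into a minimal subshift is a factor map. A subshift is \emph{sofic} if it is a factor of a subshift of finite type.

\subsection{Row substitutions}

\begin{definition}\label{def:row}
A \emph{row substitution} $\zeta$ of height $h\geq2$ is a list of non-erasing morphisms $\sigma_0,\dots,\sigma_{h-1}\colon\A^*\to\A^*$ for which there are \emph{widths} $w_n(a)$, tending to infinity with $n$, such that $w_0(a)=1$ and
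\begin{equation}\label{eq:widths}
w_{n+1}(a)=w_n(b_1)+\dots+w_n(b_m)\quad\text{whenever }\sigma_i(a)=b_1\cdots b_m .
\end{equation}
\end{definition}

Condition \eqref{eq:widths} holds, for instance, when the $\sigma_i$ have the same incidence matrix. By the Cayley--Hamilton theorem, it is enough to check it for $n<|\A|$.

The \emph{supertile} $\zeta^n(a)$ of level $n$ is a pattern with support $[0,w_n(a))\times[0,h^n)$. We set $\zeta^0(a)=a$. To get $\zeta^{n+1}(a)$, form for each $i$ the strip $\zeta^n(b_1)\cdots\zeta^n(b_m)$, where $\sigma_i(a)=b_1\cdots b_m$, and stack these strips from bottom to top. Equivalently, replace each row $v$ of $\zeta^n(a)$ by the rows $\sigma_0(v),\dots,\sigma_{h-1}(v)$. We call $\zeta(a)$ the \emph{image} of $a$. When all images have the same width, $\zeta$ is a constant-shape substitution with rectangular support.

\begin{example}
Let $\sigma_0(a)=abbb$, $\sigma_1(a)=bbba$ and $\sigma_0(b)=\sigma_1(b)=a$. Then
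\[
a\ \mapsto\ \begin{matrix}b&b&b&a\\ a&b&b&b\end{matrix}\ \mapsto\
\begin{matrix}a&a&a&b&b&b&a\\ a&a&a&a&b&b&b\\ b&b&b&a&a&a&a\\ a&b&b&b&a&a&a\end{matrix}
\]
Examples of this kind are studied in \cite{FS1}.
\end{example}

For $n\leq N$, the construction cuts $\zeta^N(b)$ into copies of supertiles $\zeta^n(a)$. We call these pieces its \emph{$n$-tiles}, and $a$ is the \emph{type} of the piece. The $n$-tiles inside an $(n+1)$-tile are its \emph{children}. The bottom row of an $n$-tile is at a height divisible by $h^n$.

The subshift $X_\zeta$ consists of the configurations all of whose finite patterns occur in supertiles. The substitution is \emph{primitive} if, for some $n$, every letter occurs in every supertile of level $n$. It is \emph{aperiodic} if $X_\zeta$ is.

\begin{lemma}\label{lem:minimal}
If $\zeta$ is primitive, then $X_\zeta$ is minimal and $\LL(X_\zeta)$ is the set of patterns occurring in supertiles. Each of these patterns occurs in every supertile of large enough level.
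\end{lemma}

\begin{proof}
Supertiles contain arbitrarily large squares, so $X_\zeta$ is nonempty. Let $d_m$ be twice the largest side of a supertile of level $m$. A square of side $d_m$ inside a supertile contains the $m$-tile covering its center. Hence every point of $X_\zeta$ contains supertiles of all levels. By primitivity, a pattern occurring in one supertile occurs in all supertiles of large enough level. It therefore occurs in every point of $X_\zeta$.
\end{proof}

\begin{proposition}\label{prop:upper}
The factorization and isomorphism problems for primitive row substitutions are $\Sigma^0_2$. The condition that a given local rule defines a factor map is $\Pi^0_1$.
\end{proposition}

\begin{proof}
Let $\zeta,\zeta'$ be primitive, and let $\phi$ be given by a local rule of radius $\rho$. Define $d'_m$ for $\zeta'$ as in the previous proof. For each $m$, compute a supertile of $\zeta$ that contains a square of side $d'_m+2\rho$, and let $\mathtt p_m$ be its image under the local rule. We claim that $\phi(X_\zeta)=X_{\zeta'}$ if and only if, for every $m$, the pattern $\mathtt p_m$ contains a supertile of $\zeta'$ of level $m$.

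If $\phi(X_\zeta)=X_{\zeta'}$, then $\mathtt p_m$ occurs in a supertile of $\zeta'$ and so contains an $m$-tile. Conversely, the condition and Lemma~\ref{lem:minimal} give $X_{\zeta'}\subseteq\phi(X_\zeta)$. Equality follows because $\phi(X_\zeta)$ is minimal.

This condition is $\Pi^0_1$, so the existence of a factor map is $\Sigma^0_2$. For an isomorphism, we also ask for a second local rule that undoes the first one on all supertiles of $\zeta$. For a given rule, this is again a $\Pi^0_1$ condition.
\end{proof}

\section{Queue machines and the doubling map}\label{sec:queue}

From now on, we fix a c.e.\ set $W\subseteq\{3,4,\dots\}$. In this section we describe $W$ by a regular condition on the triples $(u_j,u_{2j},u_{2j+1})$ of a finite sequence $u$. The idea is that the entries $u_j,\dots,u_{2j-1}$ behave like a queue as $j$ increases.

A \emph{queue machine} has finitely many states, among them an initial and a final one, a queue alphabet $[1,g-2]$ with $g\geq3$, and finitely many instructions $(f,a,\alpha,f')$. Here $f,f'$ are states, $a$ is a symbol and $\alpha$ is a word of length at most $2$. The instruction applies when the state is $f$ and the queue begins with $a$. It deletes this $a$, appends $\alpha$ to the queue and moves to the state $f'$. The machine \emph{accepts} $n\geq1$ if some run leads from the initial state with queue $1^n$ to the final state with empty queue.

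It is classical that queue machines simulate Turing machines (see \cite{Koz}). The first step inserts an end marker, and the queue then stores the tape as a cyclic word. Each rotation simulates one step, appending two symbols creates a new tape cell, and the queue is emptied when the Turing machine halts. We fix a queue machine that accepts exactly the elements of $W$.

Let $\Gamma=[0,g)$ and $\kappa=g-1$, so that $0$ and $\kappa$ are not queue symbols. Encode the instruction $(f,a,\alpha,f')$ by the triple $(a,\alpha_0,\alpha_1)\in\Gamma^3$, where $\alpha_0\alpha_1$ is $\alpha$ padded with zeros. A \emph{transcript} is obtained by encoding a sequence of instructions whose states form a path from the initial state to the final one, and inserting copies of $(0,0,0)$ anywhere. No condition on the queue is imposed, so the transcripts form a regular language. Hence so does
\[
R=\{(0,\kappa,\kappa)\,(\kappa,1,0)^k\,\omega:\ k\geq1,\ \omega\text{ a transcript}\}.
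\]
We will use the following feature of $R$.
\begin{itemize}
\item[$(\dagger)$] In a word of $R$, only the first letter has $\kappa$ as its second or third coordinate.
\end{itemize}

Given $u=(u_0,\dots,u_{N-1})\in\Gamma^N$, we put $u_j=0$ for $j\geq N$ and write $T_j=(u_j,u_{2j},u_{2j+1})$.

\begin{lemma}\label{lem:queue}
Let $n\geq1$.
\begin{enumerate}
\item If $u\in\Gamma^N$ and $T_{n-1}T_n\cdots T_{N-1}\in R$, then $n\in W$, and the indices $j\geq n-1$ with $u_j=\kappa$ are exactly those of $[n,2n)$.
\item If $n\in W$, there are $N$ and $u\in\Gamma^N$ with $u_0=\dots=u_{n-1}=0$ and $T_{n-1}T_n\cdots T_{N-1}\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\geq1$, let $Q_j$ be the word $u_ju_{j+1}\cdots u_{2j-1}$ with its zeros erased. To pass from $Q_j$ to $Q_{j+1}$, one removes $u_j$ from the front if $u_j\neq0$, and appends the nonzero symbols of $u_{2j}u_{2j+1}$.

(1) By the form of $R$, the indices $j\geq n-1$ with $u_j=\kappa$ form an interval $[n,n+k)$. The letter $T_{n-1}$ gives $u_{2n-1}=\kappa$, so $k\geq n$. The letter $T_n$ gives $u_{2n}=1$, so $k\leq n$. Thus $k=n$, we have $Q_{2n}=1^n$, and $T_{2n}\cdots T_{N-1}$ is a transcript.

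Let $2n\leq j<N$. If $T_j=(0,0,0)$, then $Q_{j+1}=Q_j$. Otherwise the instruction encoded by $T_j$ applies to the queue $Q_j$ and produces $Q_{j+1}$. Since $Q_N$ is empty, the machine accepts $n$.

(2) Fix an accepting run on $1^n$. Put $u_j=0$ for $j<n$, and put $u_j=\kappa$, $u_{2j}=1$, $u_{2j+1}=0$ for $n\leq j<2n$. Then $T_{n-1}=(0,\kappa,\kappa)$ and $Q_{2n}=1^n$. For $j=2n,2n+1,\dots$, define $u_{2j}$ and $u_{2j+1}$ as follows. If $u_j=0$, both are $0$. Otherwise $u_j$ is the first symbol of $Q_j$, and we let $T_j$ encode the next instruction of the run.

At each stage, $Q_j$ is the current queue of the run. As long as it is nonempty, we reach its first symbol after finitely many stages. So the last instruction is performed at some stage $N-1$. Then $Q_N$ is empty, which means that all entries defined at indices $j\geq N$ are zero, as required.
\end{proof}

Let $\D$ be a complete deterministic automaton over $\Gamma^3$ that accepts the words having a prefix whose mirror image is in $R$. We may assume that it has a single accepting state, which is absorbing. We denote this state by $\square$, the initial state by $q_0\neq\square$, and the transition map by $\delta$. We add a non-accepting absorbing state $q_\infty$. The set $\Q$ consists of $q_\infty$ and the non-accepting states reachable from $q_0$.

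\section{A family of substitutions sharing their shapes}\label{sec:construction}

Call a set $P\subseteq\Z$ \emph{triadic} if it is invariant under translation by some power of $3$. In this section we attach a substitution $\zeta_P$ to each triadic set. These substitutions all have height $h=16$ and use the same five shapes. They differ only in the labels carried by some of the letters.

\subsection{Parameters and letters}
Let $\mu$ be a power of $3$ with $\mu\geq 2g(g+1)$ and $\mu\geq|\Q|+12$. Put
\[
\Lambda=\mu^2,\qquad K=g\mu,\qquad
\langle T\rangle=K(\gamma+1)+\gamma'+\mu\gamma''\quad\text{for }T=(\gamma,\gamma',\gamma'')\in\Gamma^3 .
\]
Since $\gamma'<\mu$ and $\gamma'+\mu\gamma''<K$, the map $T\mapsto\langle T\rangle$ is injective, and
\begin{equation}\label{eq:code}
K\leq\langle T\rangle<K(g+1)\leq\Lambda/2 .
\end{equation}

Let $P$ be triadic, with least period $p$. The alphabet of $\zeta_P$ consists of:
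\begin{itemize}
\item the \emph{blank} $\square$, which is also the accepting state of $\D$, and two markers $\blacksquare$ and $\ast$;
\item the states $q\in\Q$;
\item four letters $\ominus_\nu$ and $\oplus_\nu$, for $\nu\in\{1,\mu\}$;
\item the \emph{chain letters} $r_t$, $c_{t,i}$, $s$ and $s^\bullet$, for $t\in\{1,2\}$ and $i\in\Z/p\Z$. The letter $s^\bullet$ is omitted if $P=\emptyset$.
\end{itemize}
The letters other than $\ominus_\nu$ and $\oplus_\nu$ are called \emph{neutral}. The widths will be
\begin{equation}\label{eq:shapes}
w_n(a)=\Lambda^n\ \ (a\text{ neutral}),\qquad
w_n(\ominus_\nu)=\frac{\Lambda^n+\nu^n}{2},\qquad
w_n(\oplus_\nu)=\frac{3\Lambda^n-\nu^n}{2}.
\end{equation}
They equal $1$ for $n=0$, and they lie strictly between $\Lambda^n/2$ and $3\Lambda^n/2$.

For $P=\emptyset$ we have $p=1$, and there are $|\Q|+12$ letters. Let $\pi$ be the map onto this alphabet that forgets the index $i$ of $c_{t,i}$, sends $s^\bullet$ to $s$, and fixes the other letters. Number the letters for $P=\emptyset$ by distinct integers $\iota(a)\in[0,\mu)$, with $\iota(\square)=0$. For general $P$, put $\iota(a)=\iota(\pi(a))$.

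For a chain letter $a$ and $\gamma\in\Gamma$, define a letter $\tau(a,\gamma)$ by
\[
\begin{array}{ll}
\tau(r_t,\gamma)=r_t\ \text{ for }\gamma\neq\kappa, &\quad \tau(r_t,\kappa)=c_{t,1},\\[3pt]
\tau(c_{t,i},\kappa)=c_{t,i+1}, &\quad
\tau(c_{t,i},0)=\begin{cases}s^\bullet&\text{if }t=1\text{ and }i\in P,\\ s&\text{otherwise,}\end{cases}\\[12pt]
\tau(s,0)=s, &\quad \tau(s^\bullet,0)=s^\bullet,
\end{array}
\]
and $\tau(a,\gamma)=\square$ in all remaining cases.

\subsection{The images}
To define $\zeta_P(a)$, start with $16$ copies of the row
\[
\square^{\Lambda}\ \text{ if $a$ is neutral},\qquad
\square^{(\Lambda-\nu)/2}\,\ominus_\nu^{\,\nu}\ \text{ if }a=\ominus_\nu,\qquad
\square^{3(\Lambda-\nu)/2}\,\oplus_\nu^{\,\nu}\ \text{ if }a=\oplus_\nu .
\]
Each of these rows begins with at least $\mu$ blanks. Then make the following changes.
\begin{enumerate}
\item[(a)] In every image, write $\blacksquare$ at position $\iota(a)$ of row $2$, and $\ast$ at position $0$ of row $3$.
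\item[(b)] In the image of $\square$, write $q_0$, $r_1$, $r_2$ and $\blacksquare$ at position $0$ of rows $4$, $5$, $7$ and $8$, respectively. The first column of this image, from bottom to top, is then
\[
\square\ \ \square\ \ \blacksquare\ \ {\ast}\ \ q_0\ \ r_1\ \ \square\ \ r_2\ \ \blacksquare\ \ \square^{7},
\]
and all its other columns are blank.
\item[(c)] In the image of $\blacksquare$, write $\blacksquare$ in the lower left and upper right corners.
\item[(d)] In the top row of the image of $q\in\Q$, write $\delta(q,T)$ at position $\langle T\rangle$ for each $T\in\Gamma^3$, and $q_\infty$ at all other positions.
\item[(e)] Replace the bottom row of the image of a chain letter $a$ by
\[
\square^K\ y_0\,\beta\ y_1\,\beta\ \cdots\ \beta\ y_{g-2}\,\beta'\ y_{g-1}\ \oplus_\mu^{\,2g-2}\ \oplus_1^{\,2}\ \square\cdots\square ,
\]
where $y_\gamma=\tau(a,\gamma)$, $\beta=\ominus_\mu^{\,2}\,\square^{K-2}$ and $\beta'=\ominus_\mu^{\,2}\ominus_1^{\,2}\square^{K-3}$. The final blanks bring the number of letters to $\Lambda$. We call the place of $y_\gamma$ the \emph{slot} $\gamma$.
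\end{enumerate}
In (e), the final blanks are preceded by $gK+3g+1\leq K(g+1)$ letters, so there is enough room by \eqref{eq:code}.

\begin{proposition}\label{prop:construction}
For every triadic set $P$, these images define a primitive row substitution $\zeta_P$ with widths \eqref{eq:shapes}. In an $(n+1)$-tile of chain type, the left side of the child in slot $\gamma$ is at distance
\begin{equation}\label{eq:slot}
K(\gamma+1)\Lambda^n+\gamma\mu^n+\mathbf 1_{\gamma=\kappa}
\end{equation}
from the left side of the tile.
\end{proposition}

\begin{proof}
The initial rows satisfy \eqref{eq:widths}. This is clear for neutral letters, and for the others we have
\[
\frac{\Lambda-\nu}{2}\Lambda^n+\nu\,w_n(\ominus_\nu)=w_{n+1}(\ominus_\nu),\qquad
\frac{3(\Lambda-\nu)}{2}\Lambda^n+\nu\,w_n(\oplus_\nu)=w_{n+1}(\oplus_\nu).
\]
The changes (a)--(d) replace neutral letters by neutral letters. The row in (e) has $\Lambda$ letters and contains $\ominus_\nu$ as often as $\oplus_\nu$. Since $w_n(\ominus_\nu)+w_n(\oplus_\nu)=2\Lambda^n$, its width is $\Lambda^{n+1}$.

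At level $n$, the word $\ominus_\nu\ominus_\nu$ has width $\Lambda^n+\nu^n$. So $y_\gamma\beta$ has width $K\Lambda^n+\mu^n$, and $y_{g-2}\beta'$ has width $K\Lambda^n+\mu^n+1$. This gives \eqref{eq:slot}.

Every image contains $\square$. The image of $\square$ contains $\blacksquare$, $\ast$, $q_0$, $r_1$ and $r_2$. All states are reached from $q_0$ by (d), and all remaining letters are reached from $r_1$ and $r_2$ by (e). Hence $\zeta_P$ is primitive.
\end{proof}

We write $X_P=X_{\zeta_P}$, $\xi=\zeta_\emptyset$ and $Y=X_\emptyset$. Applying $\pi$ letter by letter gives
\[
\pi(\zeta_P^n(a))=\xi^n(\pi(a)).
\]
Thus $\pi$ induces a factor map $X_P\to Y$, also denoted $\pi$. Moreover, the supertile $\zeta_P^M(\square)$ has the same support and the same subdivision into tiles for all $P$.

\section{Recognizability and rigidity of factor maps}\label{sec:rigid}

This section shows that there is only one candidate for a factor map from $X_P$ to $X_{P'}$, up to a shift.

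\begin{theorem}\label{thm:rigid}
Let $P,P'$ be triadic sets and $\phi\colon X_P\to X_{P'}$ a block map. After composing $\phi$ with a shift, the following holds for all $x\in X_P$ and $M\geq0$: wherever $\zeta_P^M(\square)$ occurs in $x$, the supertile $\zeta_{P'}^M(\square)$ occurs at the same place in $\phi(x)$.
\end{theorem}

In particular, the only block maps from $X_P$ to itself are the shifts. For the proof, we first use the markers to recognize tiles. We then follow what a block map does to a large periodic array of blank tiles.

\begin{lemma}\label{lem:recog}
Every occurrence of $\xi^n(a)$ in a supertile of $\xi$ is an $n$-tile of type $a$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Assume it for $n$, and consider an occurrence of $\xi^{n+1}(a)$ in a supertile, whose level is then at least $n+1$. The occurrence is made of supertiles of level $n$. By induction, these are $n$-tiles of the corresponding types.

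One of them has type $\ast$. It is a child of an $(n+1)$-tile, say of type $a'$. The letter $\ast$ appears in images only at the beginning of row $3$, so this tile has the same lower left corner as our occurrence. Row $2$ of $\xi(a)$ begins with $\square^{\iota(a)}\blacksquare$, and row $2$ of $\xi(a')$ begins with $\square^{\iota(a')}\blacksquare$. Both words list the types of consecutive $n$-tiles starting at the same cell. Hence $\iota(a)=\iota(a')$ and $a=a'$.
\end{proof}

\begin{corollary}\label{cor:aperiodic}
Every $X_P$ is aperiodic.
\end{corollary}

\begin{proof}
Let $\bm t$ be a period of $y\in Y$. For large $n$, an occurrence of $\xi^n(\square)$ in $y$ overlaps its translate by $\bm t$. Their union occurs in a supertile, where both are $n$-tiles by Lemma~\ref{lem:recog}. So they coincide and $\bm t=\bm 0$. Finally, a period of $x\in X_P$ is a period of $\pi(x)$.
\end{proof}

\begin{proposition}\label{prop:toY}
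Every block map $\psi\colon X_P\to Y$ equals $S^{\bm t}\circ\pi$ for some $\bm t\in\Z^2$.
\end{proposition}

\begin{proof}
Let $\rho$ be a radius of $\psi$, and consider integers $n\geq1$ with $h^n>2\rho$. Put $L_n=\Lambda^n\Z\times h^n\Z$. Let $z_n$ be the configuration made of copies of $\zeta_P^n(\square)$ placed at the points of $L_n$, and let $\bar z_n=\pi(z_n)$. By (b), a $6\times6$ array of these copies belongs to $\LL(X_P)$. So the local rule of $\psi$ can be applied to $z_n$, and it gives an $L_n$-periodic configuration $\psi(z_n)$.

\begin{claim}\label{cl:periodic}
There is $\bm t_n\in\Z^2$ such that $\psi(z_n)=S^{\bm t_n}\bar z_n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:periodic}]
The pattern of $\psi(z_n)$ on $[\rho,6\Lambda^n-\rho)\times[\rho,6h^n-\rho)$ belongs to $\LL(Y)$. View it inside a supertile of $\xi$. Let $U$ be the $n$-tile containing the cell $(2\Lambda^n,2h^n)$, and let $b$ be its type. The pattern contains $U$ and its translates by $(\Lambda^n,0)$, $(0,h^n)$ and $(0,2h^n)$. By periodicity and Lemma~\ref{lem:recog}, these translates are $n$-tiles of type $b$.

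The tile $U$ and its horizontal translate are disjoint. The gap between them is a union of $n$-tiles, of total width $\Lambda^n-w_n(b)<\Lambda^n/2$. Every $n$-tile is wider than that, so the gap is empty and $b$ is neutral.

Among the three stacked tiles, two consecutive ones are children of the same $(n+1)$-tile. So $b$ appears in two consecutive rows of an image. By (a)--(e), the only neutral letter with this property is $\square$. The claim follows because $U$ is a fundamental domain of $L_n$.
\end{proof}

\begin{claim}\label{cl:bounded}
One can choose $\bm t_{n+1}\in B_\rho$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bounded}]
Write $\bm t=\bm t_{n+1}$ and $\Omega=[0,\Lambda^n)\times[2h^n,9h^n)$. By (b), the configurations $z_{n+1}$ and $z_n$ agree outside $\Omega+L_{n+1}$. Hence $S^{\bm t}\bar z_{n+1}$ and $S^{\bm t_n}\bar z_n$ agree outside the set
\[
\Omega'=\Omega+B_\rho+L_{n+1}.
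\]

The complement of $\Omega'$ contains a vertical strip of width $3\Lambda^n$. Thus, at some point of $L_n-\bm t_n$, there is an occurrence of $\xi^n(\square)$ in $S^{\bm t}\bar z_{n+1}$. On the other hand, every occurrence of $\xi^n(\square)$ in $\bar z_{n+1}$ is at a point of $L_n$. Indeed, it lies in a $2\times2$ array of copies of $\xi^{n+1}(\square)$, this array is a union of tiles of $\xi^{n+2}(\square)$, and Lemma~\ref{lem:recog} applies. Therefore $\bm t-\bm t_n\in L_n$, and $S^{\bm t}\bar z_{n+1}$ agrees with $S^{\bm t}\bar z_n$ outside $\Omega'$.

Let $\bm e$ and $\bm e'$ be the lower left and upper right corners of $\Omega$. By (b) and (c), the configuration $\bar z_{n+1}$ has $\blacksquare$ at these two cells, while $\bar z_n$ has $\square$. So $\bm e-\bm t$ and $\bm e'-\bm t$ belong to $\Omega'$. The rectangles forming $\Omega'$ are separated by horizontal gaps larger than $\Lambda^n$ and vertical gaps larger than $8h^n$. Hence the two cells lie in the same rectangle. After changing $\bm t$ by an element of $L_{n+1}$, this rectangle is $\Omega+B_\rho$. It contains both opposite corners of $\Omega-\bm t$, so $\bm t\in B_\rho$.
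\end{proof}

Now take $n$ so large that $\zeta_P^{n+1}(\square)$ contains every pattern of $X_P$ with support $B_\rho$. The block maps $\psi$ and $S^{\bm t_{n+1}}\circ\pi$ both have radius $\rho$, and their local rules agree on $z_{n+1}$. They are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Proposition~\ref{prop:toY} to $\pi\circ\phi$. After composing $\phi$ with a shift, we have $\pi\circ\phi=\pi$. Consider an occurrence of $\zeta_P^M(\square)$ in $x$, and let $\mathtt p$ be the pattern of $\phi(x)$ at the same place. Then $\mathtt p$ occurs in a supertile of $\zeta_{P'}$, and $\pi(\mathtt p)=\xi^M(\square)$. By Lemma~\ref{lem:recog}, this occurrence is an $M$-tile whose type is sent to $\square$ by $\pi$. This type is $\square$, so $\mathtt p=\zeta_{P'}^M(\square)$.
\end{proof}

\section{Undecidability of the factorization and isomorphism problems}\label{sec:main}

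We now determine when the candidate of Theorem~\ref{thm:rigid} is a block map. Recall that the whole family $(X_P)$ was built from the c.e.\ set $W$.

\begin{theorem}\label{thm:master}
Let $P$ and $P'$ be triadic sets.
\begin{enumerate}
\item $X_{P'}$ is a factor of $X_P$ if and only if $W\cap(P'\setminus P)$ is finite.
\item $X_P$ and $X_{P'}$ are isomorphic if and only if $W\cap(P\,\triangle\,P')$ is finite.
\end{enumerate}
\end{theorem}

Informally, a cell carrying $s$ or $s^\bullet$ lies on one of two kinds of fault line, and it has a count $k$. The label $\bullet$ records that the line is of the first kind and that $k\in P$. The count can be read modulo powers of $3$ from the offset between the two sides of the line. The two kinds of line look the same near the cell when the position of the cell encodes a computation accepting $k$.

\subsection{Cells along a fault line}\label{sub:fault}
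We work inside the supertiles $\zeta_P^M(\square)$, $M\geq0$. A \emph{chain cell} is a cell $\bm v$ carrying a chain letter. Chain letters appear in images only in the slots of (e), and as $r_1$ and $r_2$ in (b). Hence there is a unique $N$ such that the tiles of levels $0,\dots,N$ containing $\bm v$ have chain types, while the $(N+1)$-tile containing $\bm v$ has type $\square$.

We call this $N$-tile the \emph{root} of $\bm v$. Its type is $r_t$, and $t$ is the \emph{color} of $\bm v$. The \emph{address} of $\bm v$ is the sequence $u\in\Gamma^N$ such that the $j$-tile containing $\bm v$ is in slot $u_j$ of its parent. The \emph{count} $k$ is the number of indices $j$ with $u_j=\kappa$.

By the definition of $\tau$, the possible addresses in any root are those for which $u_{N-1}\cdots u_0$ is a word without $\kappa$, followed either by nothing or by $\kappa^k0^l$ with $k\geq1$ and $l\geq0$. The letter at $\bm v$ is
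\begin{equation}\label{eq:letter}
\begin{cases}
r_t&\text{if }k=0,\\
c_{t,k}&\text{if }k\geq1\text{ and }l=0,\\
s^\bullet&\text{if }k\geq1,\ l\geq1,\ t=1\text{ and }k\in P,\\
s&\text{otherwise.}
\end{cases}
\end{equation}

The cell $\bm v$ lies in the bottom row of its root. By \eqref{eq:slot}, its distance to the left side of the root is
\begin{equation}\label{eq:position}
E=\sum_{j<N}\bigl(K(u_j+1)\Lambda^j+u_j\mu^j\bigr)+k=\sum_{j<N}\langle T_j\rangle\Lambda^j+k ,
\end{equation}
where $T_j=(u_j,u_{2j},u_{2j+1})$ as in Section~\ref{sec:queue}. The second equality is the key point of the construction. It holds because $\Lambda=\mu^2$, so that $\sum_j u_j\mu^j=\sum_j(u_{2j}+\mu u_{2j+1})\Lambda^j$.

Let $E_0,\dots,E_{N-1}$ be the digits of $E$ in base $\Lambda$, starting with the least significant. The term $k$ only disturbs the lowest of them. Indeed, by \eqref{eq:code}, if $\ell\geq1$ and $k\leq\Lambda^{\ell-1}$, then
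\begin{equation}\label{eq:carry}
\sum_{j<\ell}\langle T_j\rangle\Lambda^j+k<\tfrac34\Lambda^\ell,
\quad\text{and so}\quad E_j=\langle T_j\rangle\ \text{ for }\ell\leq j<N .
\end{equation}

For $\ell\leq N$, let $b_\ell$ be the type of the $\ell$-tile containing the cell just below $\bm v$. By (b), the root sits exactly on top of an $N$-tile, which has type $q_0$ in color $1$ and type $\square$ in color $2$. The top row of the image of a letter of $\Q\cup\{\square\}$ consists of $\Lambda$ letters of $\Q\cup\{\square\}$. Therefore the left side of the $\ell$-tile below $\bm v$ is at a distance divisible by $\Lambda^\ell$ from the left side of the root. Moreover, for $\ell<N$, the type $b_\ell$ is the letter at position $E_\ell$ in the top row of the image of $b_{\ell+1}$.

In color $2$, it follows that $b_\ell=\square$ for all $\ell$. In color $1$, we have $b_N=q_0$, and by (d) the types $b_{N-1},b_{N-2},\dots$ are the successive states of $\D$ on the triples encoded by $E_{N-1},E_{N-2},\dots$. The exception is that a digit encoding no triple sends every state of $\Q$ to $q_\infty$. For a cell of color $1$, the largest $\ell$ with $b_\ell=\square$, if there is one, is called its \emph{acceptance level}.

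\begin{proposition}\label{prop:fault}
\leavevmode
\begin{enumerate}
\item If a chain cell of color $1$ and count $k$ has acceptance level $\ell\geq2$, then $k=\ell+1$ and $k\in W$.
\item For every $n\in W$, there is an address with count $n$ and $u_0=\dots=u_{n-1}=0$ whose acceptance level in color $1$ is $n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The state $q_\infty$ is absorbing, so $E_j=\langle T'_j\rangle$ for some triples $T'_j$, where $\ell\leq j<N$. The automaton first accepts on reading $T'_\ell$. Hence $T'_\ell\cdots T'_{N-1}\in R$.

We show that $T'_j=T_j$ for $\ell\leq j<N$. If $k=0$, this follows from \eqref{eq:position}. Otherwise, let $m$ be the largest index with $u_m=\kappa$, and put $i=\max(2,\lfloor m/2\rfloor)$. Then
\[
k\leq m+1\leq2i+2\leq\Lambda^{i-1},
\]
so \eqref{eq:carry} gives $E_j=\langle T_j\rangle$ for $i\leq j<N$. Suppose that $i>\ell$. Then $i=\lfloor m/2\rfloor<N$, and the triple $T'_i=T_i$ has $u_m=\kappa$ as its second or third coordinate. This contradicts $(\dagger)$. So $i\leq\ell$, as needed.

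Lemma~\ref{lem:queue}(1) now applies with $n=\ell+1$. It gives $n\in W$, and the indices $j\geq n-1$ with $u_j=\kappa$ form the interval $[n,2n)$. The occurrences of $\kappa$ in an address are consecutive, so there are no others. Thus $k=n$.

(2) Let $u$ be given by Lemma~\ref{lem:queue}(2). By Lemma~\ref{lem:queue}(1), it is an address with count $n$. Since $n\geq3$, we have $n\leq\Lambda^{n-2}$. Thus \eqref{eq:carry} gives $E_j=\langle T_j\rangle$ for $n-1\leq j<N$, and $b_{n-1}=\square$. The acceptance level is then at least $n-1\geq2$, and it equals $n-1$ by part (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}
For a cell $\bm v$ of the supertile of type $\square$ and level $M$, let $x_P(\bm v)$ be its letter in $\zeta_P^M(\square)$. We say that $P$ \emph{determines} $P'$ if, for some $\rho$, a single local rule computes $x_{P'}(\bm v)$ from the pattern of $x_P$ on $\bm v+B_\rho$. This is required for all $M$ and all $\bm v$ such that $\bm v+B_\rho$ lies in the supertile.

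By Lemma~\ref{lem:minimal}, such a rule defines a block map $X_P\to X_{P'}$, which is onto by minimality. Conversely, if there is a factor map $X_P\to X_{P'}$, then $P$ determines $P'$ by Theorem~\ref{thm:rigid}. If $P$ and $P'$ determine each other, the two block maps are inverse to each other, since this is true in the interior of every supertile. Both parts of the theorem therefore follow from the next two claims.

\begin{claim}\label{cl:infinite}
If $W\cap(P'\setminus P)$ is infinite, then $P$ does not determine $P'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:infinite}]
Let $n\in W\cap(P'\setminus P)$, and let $u\in\Gamma^N$ be the address given by Proposition~\ref{prop:fault}(2). In the supertile of type $\square$ and level $N+1$, let $\bm v_1$ and $\bm v_2$ be the cells with address $u$ in the two roots of level $N$, of colors $1$ and $2$. By \eqref{eq:letter},
\[
x_{P'}(\bm v_1)=s^\bullet\quad\text{and}\quad x_{P'}(\bm v_2)=s .
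\]

Now look at the substitution $\zeta_P$. For both cells, the $(n-1)$-tile containing the cell has type $s$, because $u_{n-1}=0$ and $n\notin P$. For both cells, the $(n-1)$-tile just below has type $\square$. The distances from the cell to the left sides of these two tiles are
\[
\sum_{j<n-1}K\Lambda^j\qquad\text{and}\qquad\sum_{j<n-1}\langle T_j\rangle\Lambda^j+n .
\]
They do not depend on the color. By \eqref{eq:code} and \eqref{eq:carry}, they lie between $\Lambda^{n-2}$ and $\frac34\Lambda^{n-1}$. So the two tiles cover the neighborhood of radius $h^{n-2}$ of the cell, and $x_P$ has the same pattern on the neighborhoods of $\bm v_1$ and $\bm v_2$. Since $n$ can be arbitrarily large, the claim follows.
\end{proof}

\begin{claim}\label{cl:finite}
If $W\cap(P'\setminus P)$ is finite, then $P$ determines $P'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:finite}]
Choose $m\geq2$ larger than every element of $W\cap(P'\setminus P)$, and such that $\mu^m$ is a period of both $P$ and $P'$. Let $U$ be the $m$-tile containing $\bm v$, and let $U'$ be the $m$-tile containing the cell below $\bm v$. Both lie in $\bm v+B_\rho$, where $\rho=2\Lambda^m$. By Lemma~\ref{lem:recog}, the pattern of $x_P$ on $\bm v+B_\rho$ determines their positions relative to $\bm v$ and their types for $\xi$. It thus also determines these data for all the smaller tiles containing $\bm v$.

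Suppose first that some tile of level at most $m$ containing $\bm v$ is not of chain type. Its type is then the same for $\xi$ and for $\zeta_{P'}$. We read $x_{P'}(\bm v)$ from the corresponding supertile of $\zeta_{P'}$.

In the remaining case, $\bm v$ is a chain cell whose root has level $N\geq m$. We know $u_0,\dots,u_{m-1}$. Let $k'$ be the number of indices $j\geq m$ with $u_j=\kappa$. By \eqref{eq:slot}, the distance from the left side of the root to that of $U$ is congruent to $k'$ modulo $\mu^m$. The distance to the left side of $U'$ is divisible by $\mu^m$. So the offset between $U$ and $U'$ gives $k'$ modulo $\mu^m$, and we know the count $k$ modulo $\mu^m$. In particular, we know whether $k\in P$ and whether $k\in P'$.

If $x_P(\bm v)$ is $r_t$ or $c_{t,i}$, we also know the color, and \eqref{eq:letter} gives $x_{P'}(\bm v)$. Otherwise $x_P(\bm v)\in\{s,s^\bullet\}$, and there are three cases.
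\begin{itemize}
\item If $k\notin P'$, then $x_{P'}(\bm v)=s$.
\item If $k\in P\cap P'$, then $x_{P'}(\bm v)=x_P(\bm v)$.
\item If $k\in P'\setminus P$, it is enough to find the color. In color $2$, the tile $U'$ has type $\square$. In color $1$ it does not: otherwise the acceptance level would be at least $m$, and Proposition~\ref{prop:fault}(1) would give $k\in W$ and $k>m$, against the choice of $m$.
\end{itemize}
In every case, $x_{P'}(\bm v)$ is determined.
\end{proof}

This completes the proof of Theorem~\ref{thm:master}.

\subsection{Consequences of Theorem~\ref{thm:master}}
It remains to choose the set $W$. All the substitutions below are primitive and aperiodic, by Proposition~\ref{prop:construction} and Corollary~\ref{cor:aperiodic}.

\subsubsection{The complexity of factorization and isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $(V_{i,j})$ be a uniformly c.e.\ family such that $i\preceq j$ if and only if $V_{i,j}$ is finite. For $m\geq1$ and $\varepsilon\in\{0,1\}^m$, put
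\[
n(\varepsilon)=2\cdot3^m+\sum_{i<m}\varepsilon_i3^i .
\]
Let $W$ be the set of those $n(\varepsilon)$ for which $|V_{i,j}|\geq m$ whenever $\varepsilon_i=1$ and $\varepsilon_j=0$. This set is c.e. Let $P_i$ be the triadic set of integers whose residue modulo $3^{i+1}$ lies in $[3^i,2\cdot3^i)$. For $m>i$, we have $n(\varepsilon)\in P_i$ if and only if $\varepsilon_i=1$.

Suppose that $i\preceq j$. If $m$ is larger than $i$, $j$ and $|V_{i,j}|$, then no $n(\varepsilon)$ with $\varepsilon\in\{0,1\}^m$ belongs to $W\cap(P_i\setminus P_j)$. So this set is finite.

Suppose that $i\not\preceq j$. For $m>\max(i,j)$, let $\varepsilon$ be the indicator of $\{l<m:i\preceq l\}$. If $\varepsilon_l=1$ and $\varepsilon_{l'}=0$, then $l\not\preceq l'$ by transitivity, so $V_{l,l'}$ is infinite. Hence $n(\varepsilon)\in W\cap(P_i\setminus P_j)$, and this set is infinite.

By Theorem~\ref{thm:master}, the computable sequence $\zeta_i=\zeta_{P_i}$ satisfies (1) and (2), and every $X_{P_i}$ is a factor of $X_\Z$.
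\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Both problems are $\Sigma^0_2$ by Proposition~\ref{prop:upper}. Let $F\subseteq\N$ be a $\Sigma^0_2$-complete set containing $0$. Apply Theorem~\ref{thm:B} to the relation
\[
i\preceq j\iff i=j\ \text{ or }\ i,j\in F .
\]
Then $j\in F$ is equivalent to each of the following: $X_{\zeta_j}$ is isomorphic to $X_{\zeta_0}$; it is a factor of $X_{\zeta_0}$; it has $X_{\zeta_0}$ as a factor.
\end{proof}

\subsubsection{Radii and symbolic factors}

\begin{corollary}
There is no computable function of two aperiodic primitive row substitutions that bounds the least radius of a factor map between their subshifts, whenever such a map exists.
\end{corollary}

\begin{proof}
With such a bound, only finitely many local rules would have to be tested. By Proposition~\ref{prop:upper}, the set $F$ in the last proof would then be $\Pi^0_1$. This is impossible for a $\Sigma^0_2$-complete set.
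\end{proof}

\begin{corollary}
Some aperiodic primitive row substitution generates a subshift with infinitely many aperiodic symbolic factors, none of which is a factor of another.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:B} to the equality relation.
\end{proof}

\subsubsection{A subshift with undecidable language}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $W$ be c.e.\ and undecidable, and consider $Y=X_\xi$. For $n\geq3$, let $\mathcal F_n$ be the following finite, computable set of patterns. Each consists of a supertile $\xi^n(q)$ with $q\in\Q$, together with one more cell. This cell carries a chain letter and lies immediately above a child of type $\square$ in the top row of the supertile. We show that $n\in W$ if and only if $\LL(Y)$ meets $\mathcal F_n$.

If $n\in W$, Proposition~\ref{prop:fault}(2) gives a chain cell with $b_n\in\Q$ and $b_{n-1}=\square$. This yields a pattern of $\mathcal F_n$ in $\LL(Y)$.

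Conversely, suppose that a pattern of $\mathcal F_n$ occurs in some $\xi^M(\square)$, and let $\bm v$ be its additional cell. By Lemma~\ref{lem:recog}, the copy of $\xi^n(q)$ is an $n$-tile, so the height of $\bm v$ is divisible by $h^n$. If the root of $\bm v$ has level $N$, this height is congruent to $5h^N$ or $7h^N$ modulo $h^{N+1}$. Hence $N\geq n$. Now $b_n=q$ and $b_{n-1}=\square$, so $\bm v$ has color $1$ and acceptance level $n-1$. Proposition~\ref{prop:fault}(1) gives $n\in W$.

Thus $\LL(Y)$ is undecidable. It is c.e.\ by Lemma~\ref{lem:minimal}, so its complement is not c.e. By compactness, the complement of the language of a sofic subshift is c.e. Therefore $Y$ is not sofic.

Finally, the repetitivity function sends $\rho$ to the least $\rho'$ such that every pattern of $Y$ with support $B_{\rho'}$ contains every pattern of $Y$ with support $B_\rho$. A computable bound on $\rho'$ would allow us to list the latter patterns by inspecting one large supertile. The language would then be decidable.
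\end{proof}

\begin{remark}\label{rem:dim}
In dimension $d\geq3$, row substitutions are defined in the same way, with morphisms indexed by a box of $\Z^{d-1}$. The proof of Proposition~\ref{prop:upper} is unchanged. The direct product of $\zeta_P$ with $d-2$ copies of the Thue--Morse substitution is aperiodic and primitive. It generates $X_P\times Z$, where $Z$ is a $\Z^{d-2}$-subshift on which the first two coordinates act trivially. A factor map $X_P\times Z\to X_{P'}\times Z$ gives a block map $X_P\to X_{P'}$, by fixing a point of $Z$ and projecting. So Theorem~\ref{thm:master} holds for these products, and Theorems~\ref{thm:A} and~\ref{thm:B} hold in dimension $d$. So does Theorem~\ref{thm:C}, since $\LL(Y)$ can be read from the language of $Y\times Z$.
\end{remark}

\section{Future works and discussions}\label{sec:future}

\subsection{Substitutions without sliding}
Our proof needs tiles on the two sides of a horizontal line to meet with more and more offsets as their level grows. This comes from the terms $\mu^n$ and $1$ in the widths. The argument therefore says nothing about substitutions whose images fit in a grid, as in \cite{Moz}, or about row substitutions for which the analogous terms tend to zero.

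\begin{question}
Is isomorphism decidable for primitive substitutions of non-constant shape whose images fit in a grid? Is it decidable for primitive row substitutions with widths $w_n(a)=c(a)\lambda^n+o(1)$?
\end{question}

\subsection{Self-affine tilings}
Sliding also occurs in exactly self-affine tilings without finite local complexity \cite{FR,FS1}. There the widths are exact multiples of the powers of one expansion factor. The interplay of two exponential scales, on which \eqref{eq:position} rests, is then absent.

\begin{question}
Is isomorphism decidable for primitive self-affine tilings of the plane by rectangles with algebraic side lengths, when finite local complexity is not assumed?
\end{question}

\subsection{Weaker equivalences}
Theorem~\ref{thm:rigid} only controls maps that commute with the shifts.

\begin{question}
Is it undecidable whether two primitive row substitutions have homeomorphic tiling spaces? Is it undecidable whether their subshifts are topologically orbit equivalent?
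\end{question}

\begin{thebibliography}{99}

\bibitem{Cab} C.~Cabezas, \emph{Homomorphisms between multidimensional constant-shape substitutions}, Groups Geom. Dyn. 17 (2023), 1259--1323.

\bibitem{CL} C.~Cabezas and J.~Leroy, \emph{Decidability of the isomorphism problem between multidimensional substitutive subshifts}, Ergodic Theory Dynam. Systems, published online 2024; arXiv:2403.11357.

\bibitem{CGPV} A.~Callard, P.~Guillon, L.~Paviet Salomon and P.~Vanier, \emph{Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces}, arXiv:2609.28207.

\bibitem{CS} A.~Clark and L.~Sadun, \emph{Small cocycles, fine torus fibrations, and a $\Z^2$ subshift with neither}, arXiv:1506.02006.

\bibitem{Dur} F.~Durand, \emph{Linearly recurrent subshifts have a finite number of non-periodic subshift factors}, Ergodic Theory Dynam. Systems 20 (2000), 1061--1078.

\bibitem{DL} F.~Durand and J.~Leroy, \emph{Decidability of isomorphism and factorization between minimal substitution subshifts}, Discrete Anal. 2022:7, 65 pp.

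\bibitem{ER} C.~C.~Elgot and M.~O.~Rabin, \emph{Decidability and undecidability of extensions of second (first) order theory of (generalized) successor}, J. Symbolic Logic 31 (1966), 169--181.

\bibitem{Fag} I.~Fagnot, \emph{Sur les facteurs des mots automatiques}, Theoret. Comput. Sci. 172 (1997), 67--89.

\bibitem{FO} T.~Fernique and N.~Ollinger, \emph{Combinatorial substitutions and sofic tilings}, arXiv:1009.5167.

\bibitem{Fra} N.~P.~Frank, \emph{A primer of substitution tilings of the Euclidean plane}, Expo. Math. 26 (2008), 295--326.

\bibitem{FR} N.~P.~Frank and E.~A.~Robinson, Jr., \emph{Generalized $\beta$-expansions, substitution tilings, and local finiteness}, Trans. Amer. Math. Soc. 360 (2008), 1163--1177.

\bibitem{FS1} N.~P.~Frank and L.~Sadun, \emph{Topology of (some) tiling spaces without finite local complexity}, Discrete Contin. Dyn. Syst. 23 (2009), 847--865.

\bibitem{FS2} N.~P.~Frank and L.~Sadun, \emph{Fusion: a general framework for hierarchical tilings of $\mathbb R^d$}, Geom. Dedicata 171 (2014), 149--186.

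\bibitem{GS} C.~Goodman-Strauss, \emph{Matching rules and substitution tilings}, Ann. of Math. (2) 147 (1998), 181--223.

\bibitem{HP} B.~Host and F.~Parreau, \emph{Homomorphismes entre syst\`emes dynamiques d\'efinis par substitutions}, Ergodic Theory Dynam. Systems 9 (1989), 469--477.

\bibitem{IMNN} E.~Ianovski, R.~Miller, K.~M.~Ng and A.~Nies, \emph{Complexity of equivalence relations and preorders from computability theory}, J. Symbolic Logic 79 (2014), 859--881.

\bibitem{JV} E.~Jeandel and P.~Vanier, \emph{Hardness of conjugacy, embedding and factorization of multidimensional subshifts}, J. Comput. System Sci. 81 (2015), 1648--1664.

\bibitem{JK1} T.~Jolivet and J.~Kari, \emph{Consistency of multidimensional combinatorial substitutions}, Theoret. Comput. Sci. 454 (2012), 178--188.

\bibitem{JK2} T.~Jolivet and J.~Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, Mathematical Foundations of Computer Science 2014, Springer, 2014.

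\bibitem{Koz} D.~Kozen, \emph{Automata and Computability}, Springer, 1997.

\bibitem{Moz} S.~Mozes, \emph{Tilings, substitution systems and dynamical systems generated by them}, J. Analyse Math. 53 (1989), 139--186.

\bibitem{Rob} R.~M.~Robinson, \emph{Restricted set-theoretical definitions in arithmetic}, Proc. Amer. Math. Soc. 9 (1958), 238--242.

\bibitem{ST} V.~Salo and I.~T\"orm\"a, \emph{Block maps between primitive uniform and Pisot substitutions}, Ergodic Theory Dynam. Systems 35 (2015), 2292--2310.

\bibitem{Soa} R.~I.~Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
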